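\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\ann}{\operatorname{ann}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Differential operators on certain regular domains]
{An elementary proof of Puthenpurakal's theorem on rings of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
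Let $A$ be a complete Noetherian local domain of dimension $d+1$ with a
coefficient field $k$ of characteristic zero, and let $f$ be a non-zero
non-unit such that $R=A_f$ is regular. Puthenpurakal showed that the ring
generated by $R$ and its $k((f))$-linear derivations is left and right
Noetherian of global dimension $d$. We give a short proof which uses only
textbook algebra. One lemma on derivations, applied to $A$ and to a quotient
of $A$, produces coordinates at each prime of $R$. The global dimension is
then found by induction on supports, without appeal to Bj\"ork's theorem.
\end{abstract}

\maketitle

\section{Introduction}

For a commutative algebra $R$ over a field $F$ of characteristic zero, write
$D(R)$ for the subring of $\End_F(R)$ generated by $R$ and $\Der_F(R)$.
This ring is known to be Noetherian on both sides, with global dimension
$\dim R$, for several classes of regular rings:
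\begin{enumerate}
\item polynomial rings, rings of formal or convergent power series, and
coordinate rings of smooth affine varieties, see \cite{B} and \cite{C};
\item regular rings whose maximal ideals have equal height and residue fields
algebraic over $F$, and which have a global system of coordinates with dual
derivations, see \cite{MN};
\item the rings studied in \cite{NB}, where global coordinates are replaced by
a projectivity and localization condition on $\Der_F(R)$.
\end{enumerate}
This note is about the class introduced by Puthenpurakal in \cite{P}.

\begin{s}\label{setup}\textit{Setup:}
The ring $(A,\m)$ is a complete Noetherian local domain of dimension
$d+1\geq 2$, and $k\subseteq A$ is a coefficient field of characteristic zero.
We fix $0\neq f\in\m$ such that $R=A_f$ is regular. The inclusion
$k[[f]]\subseteq A$ makes $R$ an algebra over the field $\ell=k((f))$. Put
$\g=\Der_\ell(R)$, and let $D=D(R)$ be the subring of $\End_\ell(R)$ generated
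by $R$ and $\g$.
\end{s}

In \cite{P} the ring $A$ is singular and $f$ is a non-zero element of an ideal
defining its singular locus. Such an $f$ lies in $\m$ and $A_f$ is regular, so
the following statement includes the main result \cite[Theorem 1.2]{P}.

\begin{theorem}\label{main}
In the situation of \ref{setup}, the ring $D$ is left and right Noetherian,
and its left and right global dimensions are equal to $d$.
\end{theorem}

\begin{s}\textit{Comparison with earlier proofs:}
The proof in \cite{P} has two parts. The first studies $\g$ at maximal ideals.
It needs their heights and residue fields, a system of parameters built by
prime avoidance, the rank of $\Der_k(A)$, the criteria
\cite[Theorems 30.6 and 30.7]{Mat}, and a convergence argument in the completed
local rings. The second part quotes a theorem of Bj\"ork \cite{B} for the
global dimension, with one hypothesis modified. One can instead quote
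\cite[Theorem 1.1]{NB}, as is done for related rings in \cite{IP}, but that
theorem also rests on Bj\"ork's computation in the local case.

We work at an arbitrary prime $\p$, of height $h$ say, and both parts become
short. The first is reduced to Lemma \ref{normal} and Nakayama's lemma. In the
second, a module supported at $\p$ over the localized ring is built from copies
of one simple module in the $h$ directions normal to $\p$. These directions
contribute at most $h$ to its flat dimension, and each of the other $d-h$
contributes at most one. No result of \cite{P} is used, and no known value of
the global dimension of a ring of differential operators. Nor do we need
characteristic varieties, Bernstein's inequality or spectral sequences.
\end{s}

\begin{s}\textit{Sources of the ideas:}
Clearing denominators over a power series subring is a classical device, used
also in \cite{P}. Theorem \ref{coord} is a form of the weak Jacobian condition
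of \cite[\S 30]{Mat}. The count $h+(d-h)$ follows the pattern of Goodearl's
formula \cite[Theorem 21]{G}, in which the global dimension of a ring of
commuting derivations is computed from the height and the differential
dimension of each prime. The computation in Lemma \ref{local} is the usual one
behind Kashiwara's equivalence. Ghahremani \cite{Gh} combines a similar
computation with a normalization of $R/\p$ to prove Bernstein's inequality for
power series rings. The induction on supports uses the basic map of the Cousin
complex \cite{S}. Our contribution is the direct proof of Theorem \ref{coord}
and the assembly of these ideas into a self-contained argument.
\end{s}

The paper is arranged as follows. Section two lists the standard facts we use.
Section three constructs the coordinates, and section four contains the proof
of Theorem \ref{main}.

\section{Some preliminaries}

Modules are left modules, and $\fd_E M$ is the flat dimension of a module $M$
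over a ring $E$.

\begin{s}\label{comm}
We use three facts from commutative algebra.
\begin{enumerate}
\item If $C$ is a complete Noetherian local domain with coefficient field $k$
and system of parameters $u_0,\ldots,u_e$, then $k[[u_0,\ldots,u_e]]\subseteq C$
is a power series ring in $e+1$ variables, over which $C$ is a finite module
\cite[Theorem 29.4 and its proof]{Mat}.
\item A proper ideal $I$ of a Noetherian domain has $\bigcap_n I^n=0$
\cite[Theorem 8.10]{Mat}.
\item A derivation of a domain of characteristic zero extends uniquely to its
fraction field, and to any finite extension of that field \cite[\S 25]{Mat}.
\end{enumerate}
\end{s}

\begin{s}\label{flat}
We also use the following facts about associative rings.
\begin{enumerate}
\item The class of $E$-modules of flat dimension at most $n$ is closed under
direct sums, unions of chains, extensions, and kernels of surjections between
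its members. This is immediate from the long exact sequence of $\Tor$ and the
fact that $\Tor$ commutes with direct limits.
\item Let $E\subseteq E'$ be rings with $E'$ flat over $E$ on both sides.
Induction and restriction then preserve flat resolutions. So for an $E$-module
$M$ and an $E'$-module $M'$ we have
\[
\fd_{E'}(E'\otimes_E M)\leq \fd_E M
\quad\text{and}\quad
\fd_E M'\leq \fd_{E'}M'.
\]
\item If $E$ is left and right Noetherian, both of its global dimensions equal
the supremum of $\fd_E M$ over all $E$-modules $M$ \cite[\S 4.1]{W}.
\item A ring with an exhaustive filtration indexed by $\NN$ is left and right
Noetherian if its associated graded ring is \cite[Theorem 1.6.9]{MR}.
\end{enumerate}
\end{s}

The next lemma is well known, cf.\ \cite[\S 7.5]{MR}. We include its proof.

\begin{lemma}\label{ore}
Let $E\subseteq E'$ be rings and let $\partial\in E'$ satisfy
$[\partial,E]\subseteq E$. Suppose that $1,\partial,\partial^2,\ldots$ is a
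basis of $E'$ both as a left and as a right $E$-module. Then
$\fd_{E'}M\leq \fd_E M+1$ for every $E'$-module $M$.
\end{lemma}

\begin{proof}
Since $[\partial,E]\subseteq E$, the rule
$\phi(u\otimes m)=u\partial\otimes m-u\otimes\partial m$ defines an
$E'$-linear endomorphism of
$E'\otimes_E M=\bigoplus_{n\geq0}\partial^n\otimes M$. It raises the degree in
$\partial$ by one and preserves the leading coefficient. So $\phi$ is
injective, and its image is a complement to $1\otimes M$. The multiplication
map to $M$ kills this image and is bijective on $1\otimes M$. Thus
\[
0\rt E'\otimes_E M\xrightarrow{\ \phi\ }E'\otimes_E M\rt M\rt 0
\]
is exact. Now apply \ref{flat}(2).
\end{proof}

\section{Modules of derivations}

We keep the notation of \ref{setup}. Let $K$ be the fraction field of $R$. We
view $\g$, and each localization $\g_\p=R_\p\g$, inside $\Der_\ell(K)$. The
goal of this section is:

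\begin{theorem}\label{coord}
The $R$-module $\g$ is finitely generated and $\dim R=d$. For each prime $\p$
of $R$, of height $h$, there are $x_1,\ldots,x_d\in R$ and a basis
$\partial_1,\ldots,\partial_d$ of the $R_\p$-module $\g_\p$ such that
\[
\p R_\p=(x_1,\ldots,x_h)R_\p,\qquad
\partial_i(x_j)=\delta_{ij},\qquad
[\partial_i,\partial_j]=0 .
\]
\end{theorem}

It will follow from two applications of one lemma.

\begin{lemma}\label{normal}
Let $C$ be a complete Noetherian local domain with coefficient field $k$ of
characteristic zero. Let $f,y_1,\ldots,y_e$ be a system of parameters of $C$,
where $e\geq0$, and put $\ell=k((f))$.
\begin{enumerate}[\rm (1)]
\item If $\eta\in\Der_\ell(C_f)$ kills $y_1,\ldots,y_e$, then $\eta=0$.
\item There are $\theta_1,\ldots,\theta_e\in\Der_\ell(C_f)$ and $0\neq c\in C$
with $\theta_i(y_j)=c\,\delta_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{comm}(1), $C$ is finite over the power series ring
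$B=k[[f,y_1,\ldots,y_e]]$.

(1) No power of $f$ lies in $(y_1,\ldots,y_e)C$, since $\dim C=e+1$. Hence
$I=(y_1,\ldots,y_e)C_f$ is a proper ideal. For any $n$, an element $b\in B$ is
the sum of an element of $k[[f]][y_1,\ldots,y_e]$, which $\eta$ kills, and an
element of $I^{n+1}$. So $\eta(b)\in I^n$ for all $n$, and $\eta(B)=0$ by
\ref{comm}(2). The uniqueness in \ref{comm}(3) gives $\eta=0$.

(2) Extend the derivations $\partial/\partial y_i$ of $B$ to the fraction field
of $C$. Write $C=\sum_j Ba_j$ with finitely many $a_j$, and let $c$ be a common
denominator for the elements $\partial a_j/\partial y_i$. Then
$\theta_i=c\,\partial/\partial y_i$ preserves $C$ and kills $k[[f]]$, so it is
an $\ell$-linear derivation of $C_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coord}]
Extend $f$ to a system of parameters $f,y_1,\ldots,y_d$ of $A$ and apply Lemma
\ref{normal} to $A$. By part (1), the map $\eta\mapsto(\eta(y_j))_j$ embeds
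$\g$ in $R^d$. So $\g$ is finitely generated and $\dim_K K\g\leq d$. Part (2)
gives an $\ell$-linear derivation
\[
\theta=(\theta_1,\ldots,\theta_d)\colon R\rt R^d .
\]
Let $\Omega\subseteq R^d$ be the $R$-submodule generated by $\theta(R)$. It is
finitely generated, and it has rank $d$ because it contains $cR^d$.

Now fix $\p$. Put $C=A/(\p\cap A)$, so that $C_f=R/\p$. The image of $f$ in $C$
is a non-zero non-unit. Hence $\dim C=e+1$ with $e\geq 0$, and clearly
$h+e\leq d$. As $R_\p$ is regular, we may choose $x_1,\ldots,x_h\in\p$
generating $\p R_\p$. Choose also $x_{h+1},\ldots,x_{h+e}\in A$ whose images,
together with that of $f$, form a system of parameters of $C$.

\textit{Claim:} The module $W=\Omega/\sum_{j=1}^{h+e}R\,\theta(x_j)$ satisfies
$W_\p=0$.

Suppose not. By Nakayama's lemma there is a non-zero $R$-linear map from $W$ to
the fraction field of $R/\p$. After clearing denominators, it takes values in
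$R/\p$. The composite
\[
\eta\colon R\xrightarrow{\ \theta\ }\Omega\rt W\rt R/\p
\]
is then a non-zero $\ell$-linear derivation which kills every $x_j$. If
$a\in\p$, then $ta\in(x_1,\ldots,x_h)R$ for some $t\notin\p$. The Leibniz rule
gives $t\eta(a)=0$ in the domain $R/\p$, so $\eta(a)=0$. Thus $\eta$ induces a
non-zero element of $\Der_\ell(C_f)$ which kills the images of
$x_{h+1},\ldots,x_{h+e}$. This contradicts Lemma \ref{normal}(1) for $C$, and
proves the claim.

The module $\Omega_\p$ has rank $d$ and is generated by the $h+e\leq d$
elements $\theta(x_j)$. Therefore $h+e=d$ and these elements form a basis. For
$a\in R$ write
\[
\theta(a)=\sum_{i=1}^d\partial_i(a)\,\theta(x_i),\qquad \partial_i(a)\in R_\p .
\]
Each $\partial_i\colon R\rt R_\p$ is an $\ell$-linear derivation, and
$\partial_i(x_j)=\delta_{ij}$. If $t\in R\setminus\p$ annihilates $W$, then
$t\partial_i\in\g$. So $\partial_i\in\g_\p$.

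The $\partial_i$ are linearly independent over $K$, and $\dim_K K\g\leq d$.
Hence they span $K\g$, and evaluation at the $x_j$ shows that
$\eta=\sum_i\eta(x_i)\partial_i$ for every $\eta\in K\g$. In particular they
form a basis of $\g_\p$. The bracket $[\partial_i,\partial_j]$ lies in $K\g$
and kills $x_1,\ldots,x_d$, so it is zero.

Finally, every prime of $R$ has height $d-e\leq d$. A prime containing the
proper ideal $(y_1,\ldots,y_d)R$ has $e=0$. So $\dim R=d$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin by describing the localizations of $D$.

\begin{s}\label{loc}
Fix a prime $\p$ of $R$ of height $h$, and take $x_i$ and $\partial_i$ as in
Theorem \ref{coord}. Put $S=R_\p$ and $\kappa=S/\p S$. Let $D_\p$ be the ring
of operators on $K$ generated by $S$ and $\g$, or equivalently by $S$ and the
$\partial_i$.

Since $\partial_i a=a\partial_i+\partial_i(a)$ for $a\in S$, the monomials
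$\partial^\alpha$ with $\alpha\in\NN^d$ span $D_\p$ as a left $S$-module.
Consider $P=\sum a_\alpha\partial^\alpha$ with coefficients not all zero. If
$|\alpha|$ is least with $a_\alpha\neq0$, then
$P(x^\alpha)=\alpha!\,a_\alpha\neq0$. So the monomials form a left basis. They
also form a right basis, as $\partial^\alpha a-a\partial^\alpha$ involves only
monomials of lower degree. The same evaluation shows that an element of $D_\p$
is determined by its restriction to $R$. We may therefore identify $D$ with the
subring of $D_\p$ generated by $R$ and $\g$.

For $\eta\in\g$ and $a\in S$ we have $[\eta,a]\in S$. It follows that $SD$ is a
left ideal and $DS$ a right ideal of $D_\p$. Both contain $1$, so both equal
$D_\p$. As the elements of $R\setminus\p$ are units in $D_\p$, we obtain
\[
S\otimes_R D\cong D_\p\cong D\otimes_R S .
\]
Consequently $D_\p$ is flat over $D$ on both sides, and
$M_\p=D_\p\otimes_D M$ is a $D_\p$-module for every $D$-module $M$. Moreover
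$D$ is flat over $R$ on both sides, since all its localizations are free.
\end{s}

\begin{lemma}\label{local}
With notation as in \ref{loc}, let $M$ be a $D_\p$-module in which every
element is killed by a power of $\p$. Then $\fd_D M\leq d$.
\end{lemma}

\begin{proof}
Let $E_j$ be the subring generated by $S$ and $\partial_1,\ldots,\partial_j$,
so that $E_0=S$ and $E_d=D_\p$. Put $E=E_h$ and
\[
L=E/E\p=E\otimes_S\kappa=\bigoplus_{\alpha\in\NN^h}\partial^\alpha\otimes\kappa .
\]
The Koszul complex on $x_1,\ldots,x_h$ resolves $\kappa$ over $S$. So
$\fd_E L\leq h$ by \ref{flat}(2).

The $E$-module $L$ is simple. Indeed, for $i\leq h$ and $c\in\kappa$ we have
$x_ic=0$, whence
\[
x_i(\partial^\alpha\otimes c)=-\alpha_i\,\partial^{\alpha-\varepsilon_i}\otimes c,
\]
where $\varepsilon_i$ is the $i$-th unit vector. Given
$0\neq v=\sum\partial^\alpha\otimes c_\alpha$, take $|\alpha|$ greatest with
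$c_\alpha\neq0$. Then $x^\alpha v=\pm\alpha!\,(1\otimes c_\alpha)$, and this
element generates $L$ because the characteristic is zero.

By \ref{flat}(1) and Zorn's lemma, $M$ has an $E$-submodule $M'$ maximal
subject to $\fd_E M'\leq h$. If $M'\neq M$, then $M/M'$ contains a non-zero
element killed by $\p$. This element generates a non-zero quotient of $L$,
that is, a copy of $L$. The preimage of this copy in $M$ is strictly larger
than $M'$ and has flat dimension at most $h$, a contradiction. Hence
$\fd_E M\leq h$.

By \ref{loc}, Lemma \ref{ore} applies to each of the $d-h$ inclusions
$E_h\subseteq\cdots\subseteq E_d$. Together with \ref{flat}(2) this gives
\[
\fd_D M\leq\fd_{D_\p}M\leq h+(d-h)=d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{The Noetherian property.}
Filter $D$ by giving the elements of $R$ degree zero and those of $\g$ degree
one. Since $[\g,R]\subseteq R$ and $[\g,\g]\subseteq\g$, the associated graded
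ring is commutative. It is generated over $R$ by the image of the finitely
generated module $\g$, so it is Noetherian. By \ref{flat}(4), $D$ is left and
right Noetherian. In view of \ref{flat}(3), it remains to show that the largest
flat dimension of a $D$-module is $d$.

\textit{The upper bound.}
We prove the following by descending induction on $h$: if $M$ is a $D$-module
with $M_\q=0$ for all primes $\q$ of $R$ of height less than $h$, then
$\fd_D M\leq d$. For $h=d+1$ we have $M=0$. The case $h=0$ is the bound we
want.

Let $h\leq d$ and $m\in M$. Every prime containing $\ann_R(m)$ has height at
least $h$, so those of height $h$ are minimal over $\ann_R(m)$. Thus the image
of $m$ in $M_\p$ is non-zero for only finitely many primes $\p$ of height $h$,
and it is always killed by a power of $\p$. We get a $D$-linear map
\[
\psi\colon M\rt N=\bigoplus_{\height\p=h}M_\p ,
\]
and $\fd_D N\leq d$ by Lemma \ref{local}.

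Let $\q$ be a prime of height at most $h$. If $\p\neq\q$ has height $h$, then
$\p\nsubseteq\q$ and so $(M_\p)_\q=0$. It follows that $\psi_\q$ is an
isomorphism. By induction, the kernel and cokernel of $\psi$ have flat
dimension at most $d$. By \ref{flat}(1) the same holds for the image of $\psi$,
and then for $M$.

\textit{The lower bound.}
Take a prime $\p$ of height $d$ and put $L=D_\p\otimes_S\kappa$, with notation
as in \ref{loc}. The Koszul complex on $x_1,\ldots,x_d$ gives
\[
\Tor^R_d(R/\p,L)\cong\Tor^S_d(\kappa,L)\cong\{v\in L\mid \p v=0\},
\]
and the last module contains $1\otimes1\neq0$. Since $D$ is flat over $R$,
\ref{flat}(2) yields $\fd_D L\geq\fd_R L\geq d$. This completes the proof.
\end{proof}

\begin{remark}
It is asked in \cite[Question 4.4]{P} whether $D$ is a domain. It is: by
\ref{loc} with $\p=0$, it is a subring of $\bigoplus_\alpha K\partial^\alpha$,
whose associated graded ring for the filtration by $|\alpha|$ is a polynomial
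ring over $K$.
\end{remark}

\end{document}
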